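# The Price of the Exact Ratio in Differentially Private Submodular Maximization with a Knapsack Constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

Zadicario and Milo (2026) gave an $(\varepsilon,\delta)$-differentially private $(1-1/e)$-approximation for monotone submodular maximization under a knapsack constraint, with additive error $\tilde O(\Delta k^{3/2}/\varepsilon)$. Here $\Delta$ is the sensitivity and $k$ is the largest size of a feasible set. They asked whether polynomially many queries allow a better dependence on $k$. For a ground set of size $n=k^C$, we keep the exact ratio $1-1/e$ and reduce the error to $\tilde O(\Delta k^{3/2-1/(12C+24)}/\varepsilon)$ in polynomial time. The natural target is error nearly linear in $k$, which the exponential mechanism attains with exponentially many queries. We show that this target is out of reach: for fixed $C\ge4$, every polynomial-query algorithm with ratio $1-1/e$ has error $\tilde\Omega(\Delta k^{11/10}/\varepsilon)$, even under a cardinality constraint.

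## 1. Introduction

Many selection tasks have diminishing returns and a limited budget. They are modeled by submodular maximization subject to a knapsack constraint (SMK). For example, a health authority may choose clinic sites, each with its own cost, to serve as many patients as possible. The objective then depends on personal records, and the chosen set should be differentially private (DP).

For monotone objectives, the best ratio attainable with polynomially many queries is $1-1/e$. Zadicario and Milo (2026) attain it privately with additive error $\tilde O(\Delta k^{3/2}/\varepsilon)$. The exponent $3/2$ comes from composing $k$ private selections, while the lower bounds they cite are nearly linear in $k$. We show that, for polynomially large ground sets, neither exponent is the truth. Table 1 gives a comparison.

**Upper Bound.** We give a polynomial-time algorithm with the same exact ratio and a polynomially smaller error whenever $n\le k^{O(1)}$. To our knowledge, this is new even for cardinality constraints.

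**Lower Bound.** We prove that polynomially many queries cannot achieve this ratio with nearly linear error. For each fixed $C\ge4$, the optimal exponent of $k$ therefore lies strictly between $1$ and $3/2$. We do not determine its value.

*Table 1. Guarantees for $n=k^C$, omitting logarithmic factors.*

| Ratio | Additive error, in units of $\Delta/\varepsilon$ | Queries | Reference |
|---|---|---|---|
| $1$ | $k$ | exponential | McSherry and Talwar (2007) |
| $1-1/e$ | $k^{3/2}$ | $O(n^3k/\beta)$ | Zadicario and Milo (2026) |
| $1-1/e$ | $k^{3/2-1/(12C+24)}$ | $\mathrm{poly}(n)/\beta$ | Theorem 4.1 |
| $1-1/e$ | at least $k^{11/10}$, for $C\ge4$ | any polynomial | Theorem 4.2 |

## 2. Related Work

**Non-Private Monotone SMK.** Sviridenko (2004) obtained the ratio $1-1/e$ by partial enumeration. We use the two-element guess of Feldman, Nutov and Shoham (2023), fractional steps as in continuous greedy (Călinescu et al., 2011), and pipage rounding (Ageev and Sviridenko, 2004). Jiang et al. (2026) attain the exact ratio with $O(n^2)$ queries.

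**Differentially Private Submodular Maximization.** Gupta et al. (2010) obtained the exact ratio with nearly linear error for *decomposable* objectives under a cardinality constraint. Our lower bound shows that this does not extend to general low-sensitivity objectives. For those, Mitrovic et al. (2017) obtained error $\tilde O(\Delta k^{3/2}/\varepsilon)$. Knapsack constraints were treated by Sadeghi and Fazel (2021) and by Zadicario and Milo (2026). The latter is the closest work, and we follow it in selecting among guesses by the method of Cohen et al. (2023).

**Online Learning.** Regret analyses of greedy selection appear in Streeter and Golovin (2008). Polynomial weights are a classical alternative to exponential weights (Cesa-Bianchi and Lugosi, 2003). We use them here to control sensitivity.

**Lower Bounds.** Our construction combines three known ideas:

- hiding an optimal set (Nemhauser and Wolsey, 1978; Vondrák, 2013);
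- layered instances that must be explored in order (Balkanski and Singer, 2018; Li, Liu and Vondrák, 2020);
- fingerprinting (Bun, Ullman and Vadhan, 2014; Steinke and Ullman, 2017).

Jiang et al. (2026) also perturb $1-e^{-|S|/k}$, to prove a deterministic non-private query bound. Blocki et al. (2024) combine fingerprinting with query bounds for sublinear-time algorithms.

## 3. Preliminaries

**SMK.** The ground set $\mathcal N$ has $n$ elements with public costs $c(u)\in(0,1]$. A set is feasible if $c(S)\le1$. Let $k\ge2$ be the largest size of a feasible set, and put $C=\log n/\log k\ge1$. The objective $f=f_D:2^{\mathcal N}\to\mathbb R_+$ is monotone and submodular, and $\mathrm{OPT}$ is its largest feasible value. We write $f(u\mid S)=f(S+u)-f(S)$. Sensitivity $\Delta$ means that $\|f_D-f_{D'}\|_\infty\le\Delta$ for neighboring datasets.

**Differential Privacy.** An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal A(D)\in E]\le e^\varepsilon\Pr[\mathcal A(D')\in E]+\delta$ for all neighbors and events. It suffices that the privacy loss, the log-likelihood ratio of a transcript generated under $D$, is at most $\varepsilon$ with probability $1-\delta$.

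A *black-box* algorithm sees the data only through value queries and is private for every family of monotone submodular objectives with sensitivity $\Delta$. Our algorithm and that of Zadicario and Milo are of this kind.

**Private Selection.** For scores of sensitivity $\Delta$, the Laplace mechanism and Report Noisy Max (RNM) over $N$ candidates are $\varepsilon$-DP. With probability $1-\beta$, their errors are $O(\Delta\log(1/\beta)/\varepsilon)$ and $O(\Delta\log(N/\beta)/\varepsilon)$, respectively (Dwork and Roth, 2014).

**Theorem 3.1** (Cohen et al., 2023). *Let $\mathcal M$ be $(\varepsilon,\delta)$-DP with scored outputs. Draw $w\in[0,1]$ uniformly, run $\mathcal M$ a $\mathrm{Bin}(\tau,w)$ number of times, and return the output of highest score. This is $(3\varepsilon,\tau\delta)$-DP.*

The number of runs is uniform on $\{0,\dots,\tau\}$.

## 4. Challenges and Results

### 4.1 Upper Bound

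**Sensitivity on Average.** A perturbation bounded on every set cannot give large marginals to many exchangeable random items at once. After $i$ fractional steps drawn from one distribution, the marginal of the next draw has mean-square sensitivity $O(\Delta^2/i)$. This helps only for steps that are already likely, and good steps may start out very unlikely.

**Forgetting.** We sample steps with polynomial weights whose underlying states slowly leak. The leak erases perturbations accumulated while a step was unlikely. A Hardy-type inequality then bounds the total privacy loss by the average sensitivities.

**Main Result.**

**Theorem 4.1.** *For all $\varepsilon,\delta,\beta\in(0,1)$, there is an $(\varepsilon,\delta)$-DP black-box algorithm for monotone SMK whose feasible output satisfies, with probability at least $1-\beta$,*
$$f(S)\ge\Big(1-\frac1e\Big)\mathrm{OPT}-O\Big(\frac{\Delta}{\varepsilon}\,k^{\frac32-\frac1{12C+24}}\log^{16}\frac n{\delta\beta}\Big).$$
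*It uses $\beta^{-1}\mathrm{poly}(n,\log\frac1{\delta\beta})$ queries and arithmetic operations.*

### 4.2 Lower Bound

**Two Ways to Leak.** In our instance, useful elements lie at various distances from a center, and the distances are sensitive. An output concentrated near the center reveals them. An algorithm can explore outward instead, but each unit of distance exposes a sensitive label. With few queries, these labels cannot be removed from the distant elements that it finds.

**Main Result.**

**Theorem 4.2.** *There is a constant $c_1>0$ with the following property. Let $k$ be sufficiently large, $n\ge k^4$, $\varepsilon\le1$ and $\delta\le\varepsilon/100$. For every $(\varepsilon,\delta)$-DP black-box algorithm making at most $k^{(\ln k)/4}$ queries, there is a monotone submodular $f$ for which, under the constraint $|S|\le k$,*
$$\Pr\Big[f(S)\ge\Big(1-\frac1e\Big)\mathrm{OPT}-\frac{c_1\Delta k^{11/10}}{\varepsilon\ln^8k}\Big]<\frac1{10}.$$

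## 5. The Algorithm

The proofs for this section are in Appendix A. Rescale so that $\Delta=1$. For a large absolute constant $c_0$, set
$$\ell=\Big\lceil c_0\ln\frac n{\delta\beta}\Big\rceil,\quad p=2C+3,\quad m=\lceil k^{1/6}\rceil\ell^2,\quad K=k\ell^8,\quad J=\Big\lceil\frac{20K}m\Big\rceil,\quad X=(2nkm)^{1/p}.$$
These satisfy
$$p\le\ell,\qquad X\le\ell\,k^{1/2-1/(3p)},\qquad \ln X\le\ell,\qquad m^3X\le K.\tag{1}$$

**Moves.** A *guess* $(Y,o,V)$ consists of a pair $Y$, an element $o\notin Y$ with $Y+o$ feasible, and a target $V\ge0$. Let $\mathcal N'=\{u\notin Y:c(u)\le c(o)\}$ and
$$P=\Big\{y\in\mathbb R_+^{\mathcal N'}:\ \sum_uy_u\le k+1,\ \ \sum_uc(u)y_u\le1-c(Y+o)\Big\}.$$
The guess is *valid* if $f(Y\cup O')\ge V$ for some $O'$ with $\mathbf 1_{O'}\in P$.

A *move* is a vertex of $P$, and $\mathcal V$ is the set of moves. A move has at most two nonzero coordinates. If it has two, both constraints are tight, so one of its elements costs at most $1/(k+1)$. At most $k$ elements are that cheap, and hence $|\mathcal V|\le2nk$.

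For a sequence $T$ of moves, let each $v$ in $T$ contribute each element $u$ independently with probability $v_u/K$. Let $R_T$ be the resulting set. With $\omega=K/(K-1)$, define
$$F(T)=\mathbb E f(Y\cup R_T),\qquad\Psi(T)=\omega^{|T|}(F(T)-V),\qquad\psi(v\mid T)=\Psi(T+v)-\Psi(T).$$
All our sequences have length below $2K$, so $\omega^{|T|}\le8$. We also allow a *blank* draw, which is ignored when appended and has score zero. Primes denote quantities computed on a neighboring dataset.

**Lemma 5.1.**

1. *If the guess is valid, some distribution $q^*$ on moves satisfies $\mathbb E_{v\sim q^*}\psi(v\mid T)\ge0$ for every $T$.*
2. *For all moves $v,w$,*
$$\psi(v\mid T+w)\le\psi(v\mid T)+\frac{\psi(v\mid T)+\psi(w\mid T)}{K-1}+\frac{8V}{(K-1)^2}.$$
3. *If $v_1,\dots,v_i$ are i.i.d. moves or blanks and $T$ is fixed, then*
$$\mathbb E\big[(\psi-\psi')(v_i\mid T+v_1+\dots+v_{i-1})^2\big]=O(1/i).$$

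The algorithm estimates each $\psi(v\mid T)$ by an average $\hat\psi(v\mid T)$ of $c_0n^2K^4\ell$ samples, using fresh coins. For fixed coins, $\hat\psi$ has sensitivity at most $16$. Given a scale $U\ge V$, put
$$A=\frac{\ell^3}\varepsilon\Big(X+\sqrt K\,m^{-1/(p+1)}\Big)+\frac{40U}{K^2},\qquad\rho=mA.$$
Each RNM or Laplace call in Algorithm 1 uses privacy parameter $\varepsilon_1=\varepsilon/(20\sqrt{K\ell})$.

**Algorithm 1 (DP-Leaky-Weights).** Start with $T$ empty and $x_1(v)=(0.4m)^{1/p}$ for every move. For rounds $j=1,\dots,J$:

1. *Greedy phase.* Select $v$ by RNM on $\hat\psi(\cdot\mid T)$ and release its score with Laplace noise. If that value is below $\rho/4$ and $|T|<K-m$, go to step 2. Otherwise append $v$. Return $T$ if $|T|=K$, and repeat this step if not.
2. *Block.* Let $q_j(v)=x_j(v)^p/(m|\mathcal V|)$. For $i=1,\dots,m$, let $s_i(v)$ be $\hat\psi(v\mid T+v_1+\dots+v_{i-1})$ clipped to $[-4\rho,2\rho]$, for every move $v$. Then draw $v_i$ from $q_j$, with the remaining probability on a blank. (If $q_j$ has mass above one, all draws are blank.)
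3. *Filter.* For each non-blank $v_i$, release $s_i(v_i)$ with Laplace noise. Append to $T$ those whose released value is at least $-3\rho$.
4. *Update.* Let $\lambda_j=5/m$ if fewer than $0.3m$ draws were non-blank, $\lambda_j=-5/m$ if more than $0.5m$ were, and $\lambda_j=0$ otherwise. With $\bar s_j=\frac1m\sum_is_i$, set
$$x_{j+1}(v)=\max\Big\{1,\ x_j(v)-\frac{\ln x_j(v)}{m^2}+\frac{\bar s_j(v)}{m\rho}+\lambda_j\Big\}.$$

If all rounds finish, report failure.

The shift $\lambda_j$ keeps the mass $\mu_j=\sum_vq_j(v)$ under control without using a sensitive normalizer. Call round $j$ *typical* if its fraction of non-blank draws is within $0.05$ of $\mu_j$.

**Lemma 5.2.** *If all rounds before $j$ are typical, then $0.24\le\mu_j\le0.56$ and $1\le x_j\le X$, and round $j$ is typical with probability at least $1-e^{-\ell}$. If it is, then $|x_{j+1}-x_j|\le10/m$ and $\mu_j\lambda_j\le0.4\lambda_j$.*

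**Privacy Analysis.** Privacy does not depend on the guess being valid.

**Lemma 5.3.** *Algorithm 1 is $(\varepsilon,e^{-\ell/2})$-DP.*

**Utility Analysis.** The states of the moves in the support of $q^*$ stay bounded. This limits the total upward shift, which in turn limits the algorithm's loss.

**Lemma 5.4.** *Suppose that the guess is valid and $f\le nU$. With probability at least $1/2$, Algorithm 1 returns $K$ moves with*
$$F(T)\ge(1-1/e)V+f(Y)/e-O(\ell KA).$$

**Algorithm 2 (Guess and Round).**

1. Release $W=\max\{1,\ \max_uf(\{u\})+\mathrm{Lap}(4/\varepsilon)+4\ell/\varepsilon\}$.
2. Define a *trial* as follows.
   - With probability $1/2$, or always if $k=2$, let $S$ be a uniformly random feasible set of size at most two.
   - Otherwise, choose a uniformly random guess with $V\in\{iW/(100k):0\le i\le100k^2\}$. Run Algorithm 1 with privacy parameter $\varepsilon/8$ and $U=\max\{V,W\}$. Round its output to a feasible $S$ as in Appendix A.3, taking $S=\varnothing$ on failure.
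   - Output $S$ with score $f(S)+\mathrm{Lap}(8/\varepsilon)$.
3. Apply Theorem 3.1 to the trial with $\tau=\lceil2\cdot10^5n^6/\beta\rceil$. Return $\varnothing$ if no trial is run.

## 6. The Lower Bound

The proofs for this section are in Appendix B. By padding with worthless elements, we may assume $n=k^4$. Set
$$\nu=\lceil\ln^2k\rceil,\qquad L=\lfloor k^{1/5}\rfloor,\qquad b=L\nu^4.$$

**Random Choices.** The following choices are independent.

- Each element $u$ is *live* with probability $k^{-3/2}$.
- Each element $u$ carries a set $\Lambda_u\subseteq[L]$ that contains each *label* with probability $1/L$.
- Each element $u$ has a uniform angle $\theta_u\in(-\pi,\pi]$, and each label $i$ has a uniform angle $\varphi_i$.

The *distance* of $u$ is $d_u=L|\theta_u|$. Writing $[\cdot]_0^1$ for clipping to $[0,1]$, define
$$a_r(u)=\big[1+2^{-\nu}-2^{d_u-r}\big]_0^1,\qquad\eta_i=[2\cos\varphi_i]_0^1.$$
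Thus $a_r(u)=1$ if $d_u\le r-\nu$, and $a_r(u)=0$ if $d_u\ge r+1$. A label is *bright* if $\eta_i=1$ and *dark* if $\eta_i=0$. An element is *visible* if it is live and carries no dark label. A label set $\Lambda$ *admits* $u$ if $u$ is live and $\Lambda_u\subseteq\Lambda$.

**The Penalty.** A set pays for a radius, for labels, and for the elements that these fail to cover. Label $i$ is discounted only when the radius is near $i$. For an integer radius $r>\nu$ and a price $t$, let
$$\Gamma_{r,t}(\Lambda;S)=\sum_{i\in\Lambda}\big(t-2\nu^2\eta_i\mathbf 1[i\le r\le i+2\nu]\big)+|S|-\sum_{u\in S\text{ admitted by }\Lambda}a_r(u).$$
With $t$ uniform on $[\nu^2,2\nu^2]$ and $s$ uniform on $[b,2b]$, put
$$g_r(S)=\mathbb E_t\min_\Lambda\Gamma_{r,t}(\Lambda;S),\qquad g(S)=\mathbb E_s\min_r\,(sr+g_r(S)),\qquad h(S)=g(S)-g(\varnothing).$$
Let $H$ be the set of live, unlabeled elements with $d_u\le1$.

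**Lemma 6.1.** *For every outcome of the random choices:*

1. *Marginals of $h$ lie in $[0,1]$. They equal $1$ for non-live elements and $0$ for elements of $H$.*
2. *$|h(u\mid S+v)-h(u\mid S)|\le6/\nu^2$ for distinct $u,v\notin S$.*
3. *Rotating each label angle by at most $\sigma$ changes $h$ by $O(\nu^3\sigma)$. Rotating each element angle by at most $\sigma\le1/L$ changes $h$ by $O(Lb\sigma)$.*

**The Objective.** Let $\kappa=1-1/(k-\nu)$ and $\phi(S)=|S|-(500\nu/k)h(S)$. For a small constant $c_2>0$, define
$$M=\frac{c_2\Delta k^{21/10}}{\varepsilon\nu^5},\qquad f(S)=M\min\big\{1-\kappa^{\phi(S)},\ 1-1/k\big\}.$$
An optimal set can be hidden inside $H$, which forces a good algorithm to incur a small penalty.

**Lemma 6.2.** *The function $f$ is monotone and submodular, and is constant on sets of size at least $2k\ln k$. Suppose an algorithm makes at most $e^{\nu/4}$ queries and attains $(1-1/e)\mathrm{OPT}-M\nu/k$ with probability $1/10$ on every instance. Then on the random $f$, with probability at least $1/10-o(1)$, its output satisfies $|S|\ge0.99k$ and $h(S)\le0.01k$.*

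The next lemma says that dark labels cannot be found and bright labels cannot be avoided.

**Lemma 6.3.** *For any algorithm making at most $e^{\nu/4}$ queries to $f$, the output $S$ has both of the following properties with probability $1-o(1)$.*

1. *Fewer than $\nu$ live elements of $S$ carry a dark label.*
2. *If $S$ has at least $k/10$ visible elements with $d_u\ge L$, then each bright label is carried by at least $\nu$ live elements of $S$.*

We apply the following fingerprinting lemma twice, once to elements and once to labels.

**Lemma 6.4.** *Let $\mathcal B$ map a vector $\theta$ of angles to a set of at most $N$ coordinates, and let $\sigma=80/\sqrt N\le1$. Suppose $\Pr[\mathcal B(\theta')\in E]\le e\Pr[\mathcal B(\theta)\in E]+0.03$ for all $E$ whenever corresponding angles differ by at most $\sigma$. Then for uniform $\theta$,*
$$\Pr\Big[\sum_{i\in\mathcal B(\theta)}\cos\theta_i\ge N/8\Big]\le0.04.$$

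## 7. Conclusion

At the exact ratio $1-1/e$, polynomially many queries can beat the exponent $3/2$ on polynomial ground sets, but they cannot reach the exponent $1$. The gap between $11/10$ and $3/2-1/(12C+24)$ remains open. Our saving shrinks as $C$ grows, and we do not know whether a fixed saving is possible for all $n$. Our algorithm also makes far more queries than that of Zadicario and Milo. The lower bound says nothing about ratios that are a constant below $1-1/e$.

## A. Proofs from Section 5

**Proof of Lemma 5.1.** (1) Write $\mathbf 1_{O'}$ as the mean of a distribution $q^*$ on vertices. These vertices are supported in $O'$. Order $O'$ arbitrarily. For any set $R$ and any $Q\subseteq O'$, submodularity gives
$$f(R\cup Q)-f(R)\ge\sum_{u\in Q}f(u\mid R\cup O'_{<u}).$$
A move drawn from $q^*$ contributes each $u\in O'$ with probability $1/K$. Taking $R=Y\cup R_T$ and using monotonicity, we get $\mathbb E_{q^*}F(T+v)-F(T)\ge(V-F(T))/K$. This is the claim.

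(2) Submodularity gives $F(T+v+w)\le F(T+v)+F(T+w)-F(T)$. Substituting into the definition of $\psi$ yields
$$\psi(v\mid T+w)-\psi(v\mid T)\le(\omega-1)\big(\psi(v\mid T)+\psi(w\mid T)\big)+\omega^{|T|}(\omega-1)^2(V-F(T)).$$
Now use $\omega-1=1/(K-1)$ and $F\ge0$.

(3) Let $G=F-F'$. Fix a sequence $S=(w_1,\dots,w_t)$, and let $Q_j$ be the random set contributed by $w_j$. The variable $\xi=(f-f')(Y\cup R_S)$ lies in $[-1,1]$. The functions $\xi_j(Q_j)=\mathbb E[\xi\mid Q_j]-\mathbb E\xi$ are orthogonal projections of $\xi$ onto mutually orthogonal spaces, so $\sum_j\mathbb E\xi_j^2\le1$.

Also $\xi_j(\varnothing)=G(S-w_j)-G(S)$, and $\Pr[Q_j=\varnothing]\ge1-(k+1)/K\ge1/2$. Hence $\sum_j(G(S)-G(S-w_j))^2\le2$. Since
$$(\psi-\psi')(w_j\mid S-w_j)=\omega^t\big(G(S)-G(S-w_j)+G(S-w_j)/K\big),$$
the squares of these quantities sum to $O(1)$. Apply this to $S=T+v_1+\dots+v_i$. By exchangeability, the terms of the $i$ draws have equal expectations. ∎

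**Proof of Lemma 5.2.** We use induction, starting from $\mu_1=0.4$. The bound $\mu_j\le1$ gives $x_j\le X$. Hoeffding's inequality bounds the probability of an atypical round by $2e^{-m/200}\le e^{-\ell}$.

The leak is at most $\ell/m^2\le1/m$, and $|\bar s_j|/(m\rho)\le4/m$. Thus each state moves by at most $10/m$, and each $q_j(v)$ changes by a factor of at most $(1+10/m)^p\le1.01$. Moreover, no state decreases when $\lambda_j>0$, and none increases when $\lambda_j<0$.

In a typical round, $\mu_j<0.25$ forces $\lambda_j>0$, and $\mu_j>0.55$ forces $\lambda_j<0$. This preserves $0.24\le\mu_j\le0.56$. Finally, $\lambda_j>0$ implies $\mu_j<0.35$, and $\lambda_j<0$ implies $\mu_j>0.45$. ∎

### A.1 Privacy Analysis

**Proof of Lemma 5.3.** The transcript consists of the sampling coins, the RNM and Laplace outputs, and the draws. It determines $T$ and each $\lambda_j$. Generate it under $D$, and let primes denote values computed under $D'$ from the same transcript. Stop after the first atypical round, which exists with probability at most $Je^{-\ell}$.

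There are at most $25K$ RNM and Laplace calls. Each has privacy loss in $[-\varepsilon_1,\varepsilon_1]$, with conditional mean at most $2\varepsilon_1^2$. By Azuma's inequality, their total loss is at most $\varepsilon/2$, except with probability $e^{-\ell}$. It remains to bound the loss of the draws.

*Step 1: average sensitivity.* Define
$$d_j(v)=\frac1m\sum_{i=1}^m\big|(\hat\psi-\hat\psi')(v\mid T+v_1+\dots+v_{i-1})\big|\le16.$$
Sampling adds at most $O(1/m)$ to the second moment in Lemma 5.1(3). By that lemma and Jensen's inequality, $\langle q_j,d_j^2\rangle$ has conditional mean $O(\ell/m)$ at the start of the block.

A variable $Z\in[0,1]$ satisfies $\mathbb Ee^Z\le e^{2\mathbb EZ}$. Since $J\ge m$, it follows that, except with probability $e^{-\ell}$,
$$\sum_j\langle q_j,(d_j/16)^2\rangle=O(J\ell/m).\tag{2}$$

*Step 2: contraction.* Fix a move and let $z_j=|x_j-x_j'|$, so $z_1=0$. The map $x\mapsto x-m^{-2}\ln x$ has derivative $1-1/(m^2x)$. Clipping and the maximum are 1-Lipschitz. Therefore, while $z_j\le1$,
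$$z_{j+1}\le(1-\vartheta_j)z_j+\vartheta_j\,\frac{2x_jd_j}A,\qquad\vartheta_j=\frac1{2m^2x_j}.$$
By induction,
$$z_j\le32X/A\le32\varepsilon/\ell^3\le1.\tag{3}$$

Apply convexity of $z\mapsto z^{p+1}$ to the recurrence and sum over $j$. The terms telescope, leaving
$$\sum_j\vartheta_jz_j^{p+1}\le\sum_j\vartheta_j(2x_jd_j/A)^{p+1}.$$
Multiply by $2m/|\mathcal V|$ and sum over moves to obtain
$$\sum_j\big\langle q_j,(z_j/x_j)^{p+1}\big\rangle\le\sum_j\big\langle q_j,(2d_j/A)^{p+1}\big\rangle\le(32/A)^{p+1}\sum_j\big\langle q_j,(d_j/16)^2\big\rangle.$$
By (2), Hölder's inequality and the choice of $A$,
$$\sum_j\big\langle q_j,(z_j/x_j)^2\big\rangle=O\big(J\ell A^{-2}m^{-2/(p+1)}\big)=O\Big(\frac{J\varepsilon^2}{K\ell^5}\Big).\tag{4}$$

*Step 3: the draws.* Write the ratio of a draw's probabilities under $D'$ and $D$ as $1+y$. Its conditional mean gives $\mathbb Ey=0$. For a move, $|y|\le2pz_j/x_j$ by (3). The blank has probability at least $0.44$, and its value of $y$ is determined by $\mathbb Ey=0$. Hence always $|y|=O(\varepsilon/\ell^2)$, and by Cauchy–Schwarz
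$$\mathbb Ey^2=O\big(p^2\langle q_j,(z_j/x_j)^2\rangle\big).$$
By (4), these conditional second moments sum to $O(\varepsilon^2/\ell^3)$ over all draws.

For $\alpha=8\ell/\varepsilon$, we have $(1+y)^{-\alpha}\le1-\alpha y+2\alpha^2y^2$. So $\prod(1+y)^{-\alpha}\exp(-2\alpha^2\mathbb Ey^2)$ is a supermartingale. Except with probability $e^{-\ell}$, the loss of the draws is therefore at most
$$\ell/\alpha+2\alpha\cdot O(\varepsilon^2/\ell^3)\le\varepsilon/2.$$
The exceptional probabilities sum to at most $(J+3)e^{-\ell}\le e^{-\ell/2}$. ∎

### A.2 Utility Analysis

**Proof of Lemma 5.4.** With probability at least $3/4$, all rounds are typical, every estimate $\hat\psi$ has error at most $A$, and every RNM and Laplace error is at most $\rho/100$. The last claim holds because these errors are $O(\ell/\varepsilon_1)$, whereas $\rho\ge\ell^3\sqrt K/\varepsilon$. Assume this event.

*Greedy phases.* A move that passes the threshold has $\psi\ge0$. At most $m$ other moves are appended in these phases. Each has $\psi\ge-\rho$, by Lemma 5.1(1).

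*Blocks.* A block starts with $\max_v\psi(v\mid T)\le\rho/2$. While all scores are at most $\rho$, Lemma 5.1(2) shows that one more move raises any score by at most $A/2$. Thus all scores remain at most $\rho$ after adding any subsequence of the block. In particular, the upper clipping is inactive, and $\langle q^*,\bar s_j\rangle\ge-A$.

A kept move is unclipped, and a dropped move has $s_i(v_i)\le-2\rho$. Dropping one move lowers the scores of the kept moves by at most $mA/2=\rho/2$ in total. The block therefore increases $\Psi$ by at least $\sum_is_i(v_i)-mA$.

*The scores of the draws.* The update rule gives
$$\langle q^*,x_{j+1}-x_j\rangle\ge\lambda_j-(\ell+1)/m^2.$$
Sum over the completed rounds. Since $X\le J/m^2$ by (1), we get $\sum_j\lambda_j=O(J\ell/m^2)$ as an upper bound.

Now let $\Phi_j=\sum_vx_j(v)^{p+1}/((p+1)m|\mathcal V|)$, so $\Phi_j\ge0$ and $\Phi_1\le X$. We have $x_{j+1}-x_j\le\bar s_j/(m\rho)+\lambda_j$, except for moves with $x_{j+1}=1$. Those moves have total $q_j$-mass at most $1.01/m$, and exceed this bound by at most $10/m$. Taylor expansion and Lemma 5.2 give
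$$\Phi_{j+1}-\Phi_j\le\frac{\langle q_j,\bar s_j\rangle}{m\rho}+0.4\lambda_j+O(p/m^2).$$
Summing yields $m\sum_j\langle q_j,\bar s_j\rangle\ge-O(\ell KA)$.

By Azuma's inequality, with probability at least $3/4$, the sum of the realized scores differs from this sum by $O(\rho\sqrt K)=O(KA)$. So with probability at least $1/2$ overall,
$$\sum_{\text{blocks}}\sum_is_i(v_i)\ge-O(\ell KA).\tag{5}$$

*Termination.* Suppose all $J$ rounds finish. At least $0.19mJ\ge3.8K$ draws are non-blank, and fewer than $K$ are kept. The left side of (5) is then at most $2\rho K-2\rho(2.8K)<-3mKA$. This contradicts (5), because $m\ge\ell^2$.

Hence $K$ moves are returned, and $\Psi(T)\ge f(Y)-V-O(\ell KA)$. If $V\ge f(Y)$, divide by $\omega^K\ge e$ to obtain the claim. Otherwise it follows from $F(T)\ge f(Y)$. ∎

### A.3 Proof of Theorem 4.1

*Rounding.* Given $K$ moves, let $y_u=\Pr[u\in R_T]$. Then $\sum_uc(u)y_u\le1-c(Y+o)$. While two coordinates $u,w$ are fractional, move along $\mathbf e_u/c(u)-\mathbf e_w/c(w)$ to a random endpoint in the unit cube, preserving the mean. The cost is unchanged, and the multilinear extension is convex in this direction. Round the last fractional coordinate up, at cost at most $c(o)$, and add $Y$.

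This procedure does not use the data. It yields a feasible $S$ with $\mathbb Ef(S)\ge F(T)$. Since $0\le f(S)\le\mathrm{OPT}$, with probability at least $1/(100k)$ we have $f(S)\ge F(T)-\mathrm{OPT}/(100k)$.

*Privacy and complexity.* A trial is $(\varepsilon/4,e^{-\ell/2})$-DP, and $\tau e^{-\ell/2}\le\delta$. Theorem 3.1 and composition with the release of $W$ give $(\varepsilon,\delta)$-DP. Each trial takes $\mathrm{poly}(n,\ell)$ operations.

*Utility.* Except with probability $e^{-\ell}$, we have $\max_uf(\{u\})\le W\le\mathrm{OPT}+8\ell/\varepsilon$. Then $f\le nW$ and $\mathrm{OPT}\le kW$. Let $O$ be optimal. If $|O|\le2$, a trial picks it with probability $\Omega(n^{-2})$.

Otherwise, choose $Y$ greedily from $O$ and let $o$ be a costliest element of $O\setminus Y$. The marginal $f(o\mid Y)$ is at most each of the two greedy marginals. Hence $f(O-o)\ge\mathrm{OPT}-f(Y)/2$. Subadditivity gives $f(Y)\ge\mathrm{OPT}/k$. Let $V$ be the largest grid value not exceeding $f(O-o)$. This guess is valid, with $O'=O\setminus(Y+o)$.

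Put $E=\ell^{16}k^{3/2-1/(12C+24)}/\varepsilon$. By (1), the loss in Lemma 5.4 is at most $O(E)+U/(100k)$. Including the grid and rounding losses, we obtain
$$f(S)\ge\Big(1-\frac1e\Big)\mathrm{OPT}+\Big(\frac3{2e}-\frac12\Big)f(Y)-\frac{3\,\mathrm{OPT}}{100k}-O(E).$$
Since $3/(2e)-1/2>0.05$, the second term pays for the third.

In either case, a trial succeeds with probability at least $\pi_0=10^{-5}n^{-6}$. The number of trials is uniform on $\{0,\dots,\tau\}$, so none succeeds with probability at most $1/(\tau\pi_0)\le\beta/2$. Except with probability $\tau e^{-\ell}$, all score noises are $O(\ell/\varepsilon)$. A union bound completes the proof. ∎

## B. Proofs from Section 6

**Proof of Lemma 6.1.** (1) Adding $u$ raises each $\Gamma_{r,t}(\Lambda;S)$ by an amount in $[0,1]$. This amount is always $1$ if $u$ is not live, and always $0$ if $u\in H$.

(2) Call a choice *near-optimal* if it is within $2$ of the minimum for $S$. All minimizers for $S$, $S+u$, $S+v$ and $S+u+v$ are near-optimal.

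Fix $r$. The function $\Gamma_t=\Gamma_{r,t}(\cdot\,;S)$ is submodular in $\Lambda$. If $\Lambda$ is near-optimal at $t$ and $\Lambda'$ is near-optimal at $t'\le t-5$, then
$$-2\le\Gamma_{t'}(\Lambda\cup\Lambda')-\Gamma_{t'}(\Lambda')\le\Gamma_{t'}(\Lambda)-\Gamma_{t'}(\Lambda\cap\Lambda')\le2-5|\Lambda\setminus\Lambda'|.$$
Thus $\Lambda\subseteq\Lambda'$. The prices at which near-optimal sets disagree about admitting $u$ therefore lie in an interval of length $5$. At every other price, the second difference of the minimum is zero. So second differences of $g_r$ have absolute value at most $5/\nu^2$.

Next, $g_r$ is independent of $r$ for $r\ge4L-1$, so near-optimal radii are at most $4L$. If $r$ is near-optimal at slope $s$ and $r'$ at $s'\le s-5$, then $(s-s')(r-r')\le4$, so $r\le r'$. A 5-separated set of slopes, each with two near-optimal radii, thus has at most $4L$ members. Such slopes have probability at most $40L/b\le1/\nu^2$. At every other slope, one radius is optimal for all four sets. This proves (2).

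(3) At each radius, at most $2\nu+1$ labels are discounted. This gives the first bound.

For the second, let $a'_r$ be the coverage after rotation. If $a_r(u)>0$, put $y=2^{d_u-r}$. Then $a_r(u)-a_r'(u)\le L\sigma y$ and $a_{r+1}(u)-a_r(u)\ge y/2-2^{-\nu}$. So in all cases
$$a_r(u)-a_r'(u)\le L\sigma\big(2(a_{r+1}(u)-a_r(u))+2^{1-\nu}\big).\tag{6}$$

Fix $s$, an optimal radius $r$, and a minimizer $\Lambda$ for each $t$. Using the same $\Lambda$ at radius $r+1$ loses at most one discount. Optimality of $r$ therefore gives
$$\mathbb E_t\sum_{u\in S\text{ admitted}}\big(a_{r+1}(u)-a_r(u)\big)\le2b+2\nu^2.$$
Keeping these choices after the rotation raises the objective by $O(Lb\sigma)$, by (6). The reverse bound is symmetric. ∎

**Proof of Lemma 6.2.** The marginals of $\phi$ lie in $[1/2,1]$, and its second differences are $O(1/(k\nu))$. For two marginals $a,a'$ at $S$ and their second difference $w$, the second difference of $\kappa^\phi$ is
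$$\kappa^{\phi(S)}\big[(1-\kappa^a)(1-\kappa^{a'})-\kappa^{a+a'}(1-\kappa^w)\big].$$
The bracket is at least $1/(4k^2)-O(1/(k^2\nu))>0$. So $\kappa^\phi$ is decreasing and supermodular, and $f$ is monotone and submodular. If $|S|\ge2k\ln k$, then $\kappa^{\phi(S)}\le1/k$ and $f(S)=M(1-1/k)$.

We have $\mathbb E|H|=\Omega(k^{2.3})$, so $|H|\ge2k^2\ln k$ with probability $1-o(1)$. Choose a uniform $k$-subset $O\subseteq H$. Define $\gamma(j)=\kappa^j$ for $j\le\nu$, and $\gamma(j)=\kappa^\nu(k-j)/(k-\nu)$ for $\nu\le j\le k$. This function is convex, decreasing and at most $\kappa^j$, and $\gamma(k)=0$. Put
$$f_O(S)=M\min\big\{1-\gamma(|S\cap O|)\,\kappa^{\phi(S\setminus O)},\ 1-1/k\big\}.$$
A product of nonnegative decreasing supermodular functions on disjoint variables is supermodular. Hence $f_O$ is monotone and submodular, and its optimum is $f_O(O)=M(1-1/k)$.

By Lemma 6.1(1), $f_O(S)=f(S)$ whenever $|S\cap O|\le\nu$ or $|S|\ge2k\ln k$. A smaller set chosen independently of $O$ has $|S\cap O|>\nu$ with probability at most $1/\nu!$. Count the output as a query. A union bound along the run on $f$ shows that the runs on $f$ and $f_O$ coincide with probability $1-o(1)$.

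Success on $f_O$ then implies $\kappa^{\phi(S)}\le1/e+(\nu+1)/k$. Since $\ln(1/\kappa)\le1/(k-\nu-1)$, this gives $\phi(S)\ge k-5\nu$. As $|S|\le k$ and $h\ge0$, both conclusions follow. ∎

**Proof of Lemma 6.3.** Call a pair $(u,i)$ *concealed* if $u$ is visible, $i$ is bright and $i\le d_u$. The *view* consists of all angles, the set of visible elements, and, for visible $u$, whether $i\in\Lambda_u$ for every unconcealed pair. Given the view, concealed memberships are independent with probability $1/L$. Invisible elements are independently live with probability at most $k^{-3/2}$.

Define $\tilde g_r$ and $\tilde g$ like $g_r$ and $g$, but restrict $\Lambda$ to contain every bright label $i\le r$ and no dark label. These functions are determined by the view. Indeed, only visible elements can be admitted, and if $a_r(u)>0$, every concealed pair $(u,i)$ has $i\le r$.

With probability $1-o(1)$, every element carries at most $\nu$ labels. We show that, apart from the failure of this event, any $S$ fixed by the view with $|S|\le2k\ln k$ satisfies $g(S)=\tilde g(S)$, except with probability $O(L^2e^{-\nu})$.

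*Dark labels.* Except with probability $1/\nu!$, the set $S$ has fewer than $\nu$ invisible live elements. Removing all dark labels from a set $\Lambda$ that contains one then saves at least $\nu^2$ and loses less than $\nu$. So no minimizer contains a dark label.

*Peeling.* Fix $r\le4L$. Call a bright label *old* if $i<r-2\nu$, and *free* if $r-2\nu\le i\le r$. Call all remaining labels, bright or not, *exposed*. Let $S_r$ be the visible elements of $S$ with $r-1-\nu<d_u<r+1$, weighted by $a_r(u)$. On $S_r$, old labels are concealed and exposed labels are not.

While an exposed label is carried by a nonempty set of remaining elements of total weight at most $2\nu^3$, delete those elements. This removes weight at most $2\nu^3L\le b/4$. The remainder $S_r^*$ is determined by the view.

If $S_r$ has weight at least $b/2$, each old label has expected weight at least $\nu^4/4$ in $S_r^*$. By a Chernoff bound, its weight exceeds $2\nu^3$ except with probability $e^{-\nu}$. Assume this for all such radii and old labels.

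*Bright labels.* Let $r$ be optimal for some slope, and let $\Lambda$ minimize $\Gamma_{r,t}$. Free labels have nonpositive price, so we may assume that $\Lambda$ contains them.

Suppose an old label exists. Then radius $r-1$ is allowed, and optimality gives $g_{r-1}(S)-g_r(S)\ge b$. On the other hand, reusing the minimizers at radius $r-1$ costs at most $2\nu^2$ plus the weight of $S_r$. Thus $S_r$ has weight at least $b/2$.

Let $Z$ be the set of labels carried by $S_r^*$ and missing from $\Lambda$. Each has weight greater than $2\nu^3$ in $S_r^*$, and each element carries at most $\nu$ labels. If $Z\ne\varnothing$, adding $Z$ admits new weight greater than $2\nu^2|Z|$ at price at most $2\nu^2|Z|$. This contradicts minimality. So $\Lambda$ contains every old label.

Consequently $g_r(S)=\tilde g_r(S)$ at every optimal radius. Since $\tilde g_r\ge g_r$ at all radii, $g(S)=\tilde g(S)$.

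*Simulation.* Run the algorithm for at most $e^{\nu/4}$ queries on the oracle obtained by replacing $g(S)$ with $\tilde g(S)$ for $|S|<2k\ln k$. Its queries and output depend only on its coins and the view. By a union bound, this run agrees with the true run with probability $1-o(1)$.

For the simulated output, (1) holds except with probability $1/\nu!$. Every bright label is concealed on each visible element with $d_u\ge L$. Among $k/10$ such elements, its expected count is $k/(10L)$, which is much larger than $\nu$. Chernoff and union bounds give (2). ∎

**Proof of Lemma 6.4.** Let $\zeta$ be a vector of independent uniform signs, and let $\theta'=\theta+\sigma\zeta$ modulo $2\pi$. Each of $\theta$ and $\theta'$ is uniform and independent of $\zeta$. Define $\Sigma(I)=-\sum_{i\in I}\zeta_i\sin\theta_i$.

Hoeffding's inequality gives $\Pr[\Sigma(\mathcal B(\theta))\ge4\sqrt N]\le e^{-8}$. Applying the hypothesis for each fixed $(\theta,\zeta)$, we get
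$$\Pr[\Sigma(\mathcal B(\theta'))\ge4\sqrt N]\le e^{-7}+0.03.$$
On the other hand,
$$\Sigma(I)=\sin\sigma\sum_{i\in I}\cos\theta_i'-\cos\sigma\sum_{i\in I}\zeta_i\sin\theta_i'.$$
For $I=\mathcal B(\theta')$, the last sum is at most $4\sqrt N$ except with probability $e^{-8}$. If also $\sum_I\cos\theta_i'\ge N/8$, then $\Sigma(I)\ge0.1\sigma N-4\sqrt N=4\sqrt N$. The required probability is thus at most $e^{-8}+e^{-7}+0.03\le0.04$. ∎

**Proof of Theorem 4.2.** Choose $c_1$ so that the error in the theorem is at most $M\nu/k$. Suppose an algorithm succeeds with probability at least $1/10$ on every instance, and run it on the random $f$.

Rotate either the element angles by at most $80/\sqrt k$, or the label angles by at most $80/\sqrt L$. By Lemma 6.1(3), $h$ changes by $O(\nu^4k^{-1/10})$. Hence $f$ changes by $O(M\nu^5k^{-21/10})$, which is at most $\Delta\lfloor1/\varepsilon\rfloor$ for small $c_2$.

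Convex combinations of monotone submodular functions are monotone and submodular. Group privacy along the segment between the two functions therefore shows that the output distributions are $(1,0.03)$-indistinguishable.

Let $S$ be the output, and let $I$ be the set of labels carried by at least $\nu$ live elements of $S$. Once liveness and the sets $\Lambda_u$ are fixed, $I$ is a function of $S$. Apply Lemma 6.4 to the element angles and to the label angles, each time fixing all other random choices. This gives
$$\Pr\Big[\sum_{u\in S}\cos\theta_u\ge\frac k8\ \text{ or }\ \sum_{i\in I}\cos\varphi_i\ge\frac L8\Big]\le0.08.\tag{7}$$

Each label is bright with probability $1/3$, so at least $L/4$ are bright with probability $1-o(1)$. With probability at least $1/10-o(1)$, this event and the conclusions of Lemmas 6.2 and 6.3 all hold. Then $S$ has at most $h(S)\le0.01k$ non-live elements, and so at least $0.97k$ visible ones. There are two cases.

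- At least $k/10$ visible elements of $S$ have $d_u\ge L$. Then $I$ contains every bright label and no dark label, so $\sum_I\cos\varphi_i\ge L/8$.
- Otherwise, at least $0.87k$ elements of $S$ have $|\theta_u|<1$. Then $\sum_S\cos\theta_u\ge0.435k-0.13k>k/8$.

The event in (7) thus has probability at least $1/10-o(1)$, a contradiction for large $k$. ∎
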